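\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\title[Blowup for an $\alpha$-patch model]{An elementary proof of blowup for a
one-dimensional $\alpha$-patch model with fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the equation
$\partial_t u=(\Lambda^{-\alpha}u)\partial_x u-\nu\Lambda^\beta u$ on the line,
with $0<\alpha<1$. Dong and Li showed that large odd data which are nonnegative
on the right half-line blow up whenever $0\le\beta<1-\alpha$. We give a short
real-variable proof of their theorem, for all their parameters and under a weaker
size condition. The underlying weighted inequality follows from the
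Cauchy--Schwarz inequality and one integration by parts. We also shorten the
proof of global wellposedness for $1-\alpha\le\beta\le2$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the transport equation
\begin{equation}\label{main}
\partial_t u=v\,\partial_x u-\nu\Lambda^\beta u,\qquad v=\Lambda^{-\alpha}u,
\end{equation}
on the real line. Here $\Lambda=(-\partial_{xx})^{1/2}$, $0<\alpha<1$,
$0\le\beta\le2$ and $\nu\ge0$. Dong and Li \cite{DL} studied \eqref{main} as a
model for the two-dimensional $\alpha$-patch problem, and proved that the
exponent $\beta=1-\alpha$ separates blowup from global regularity.

Their blowup proof follows the Mellin transform method of C\'ordoba, C\'ordoba
and Fontelos \cite{CCF}, who treated the velocity $Hu$, with $H$ the Hilbert
transform. For that velocity and its relatives $\Lambda^sHu$, several
real-variable proofs are now available; see Kiselev \cite{K}, Silvestre and Vicol
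\cite{SV}, and Li and Rodrigo \cite{LR}. Those velocities are given by odd
Fourier multipliers, whereas the multiplier in \eqref{main} is even. For
\eqref{main} with $\nu=0$ and particular classes of data, blowup was also obtained
by following trajectories \cite{DHRX} and by constructing a barrier \cite{HR}. We
know of no earlier proof of the full blowup theorem of \cite{DL} other than the
original one.

Our main purpose is to give an elementary proof of that theorem, in the following
slightly stronger form.

\begin{thm}[Blowup for supercritical dissipation]\label{blowup}
Let $0<\alpha<1$, $0\le\beta<1-\alpha$, $2\alpha<\delta<2(1-\beta)$ and
$\nu\ge0$. There is $K=K(\alpha,\beta,\delta)>0$ with the following property.
Suppose that $u_0\in C_c^\infty(\R)$ is odd and that
\begin{itemize}
\item[a)] $u_0\ge0$ on $[0,\infty)$;
\item[b)] $\displaystyle L_0:=\int_0^\infty (x^{\alpha-\delta}-1)\,u_0(x)\,dx>K\nu$.
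\end{itemize}
Then the solution of \eqref{main} with initial value $u_0$ blows up no later than
time $K/L_0$.
\end{thm}

The size condition in \cite[Theorem 1.1]{DL} is
\[
\int_0^\infty x^{\alpha-\delta}u_0(x)\,dx\ge C_{\alpha,\beta,\delta,\nu}\,(1+\|u_0\|_1).
\]
With $C_{\alpha,\beta,\delta,\nu}=1+K\nu$ it implies b), so Theorem \ref{blowup}
contains that result. We also include a short, independent proof of its
counterpart \cite[Theorem 1.2]{DL}.

\begin{thm}[Global wellposedness for critical and subcritical dissipation]\label{global}
Let $0<\alpha<1$, $1-\alpha\le\beta\le2$ and $\nu>0$. Let $u_0\in L^p\cap H^k$,
where $k$ is an integer and
\begin{equation}\label{pk}
1<p<\frac1\alpha,\qquad k>\max\Big\{\frac{1/p-1/2}{1/p-\alpha},\,2\Big\}.
\end{equation}
Then \eqref{main} has exactly one solution $u\in C([0,\infty),L^p\cap H^k)$ with
$u(0)=u_0$, and it belongs to $C((0,\infty),L^p\cap H^{k'})$ for all $k'\ge k$.
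\end{thm}

To prove Theorem \ref{blowup} we derive a Riccati inequality for the integral in
b). As in \cite{DL}, the growth comes from a weighted inequality, which we state
in the form that we use.

\begin{prop}[The weighted inequality of Dong and Li]\label{weighted}
Let $0<\alpha<1$ and $2\alpha<\delta<2$. There is
$\kappa=\kappa(\alpha,\delta)>0$ such that every odd $u\in W^{3,1}(\R)$
satisfies, with $v=\Lambda^{-\alpha}u$,
\begin{equation}\label{ineq}
\int_0^\infty x^{\alpha-\delta}\,v\,u'\,dx\ge\kappa\int_0^\infty\frac{v^2}{x^{1+\delta}}\,dx.
\end{equation}
\end{prop}

In \cite{DL} the Mellin transform reduces \eqref{ineq} to a lower bound for the
real part of a quotient of four Gamma functions, and this bound is read off from
a series expansion. Our observation is that both sides of \eqref{ineq} are linear
functionals of the single function
\[
R(z)=\int_0^\infty\frac{v(x)\,v(xz)}{x^{1+\delta}}\,dx,\qquad z>0.
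\]
The right side is $\kappa R(1)$, and the left side is a derivative of $R$ of
order $1+\alpha$ at $z=1$. By the Cauchy--Schwarz inequality, the power
$R(1)z^{\delta/2}$ touches $R$ from above at exactly that point. Together with the
symmetry $z\mapsto1/z$, this gives \eqref{ineq}. A second simplification comes
from the term $-1$ in the weight in b). It absorbs the contribution of large $x$,
which in \cite{DL} is handled by a Littlewood--Paley estimate and an $L^1$ bound
obtained by time splitting.

\begin{rem}
The weight $x^{\alpha-\delta}$, the statement \eqref{ineq}, and the cancellation
in Lemma \ref{mass} below are due to Dong and Li, who also use the substitution
$z\mapsto1/z$ in computing their multiplier. Comparing $v$ with the critical
power $x^{\delta/2}$ is the idea behind the ground state representation of Frank,
Lieb and Seiringer \cite{FLS} for the fractional Hardy inequality. The closest
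argument for a transport equation is in \cite[Sections 4 and 5]{LR}, where a
derivative is moved from a square onto a kernel whose sign can then be checked.
\end{rem}

For Theorem \ref{global} we use the modulus of continuity method of Kiselev,
Nazarov and Volberg \cite{KNV}, as Dong and Li do for $\beta<2$. Pure powers turn
out to suffice as moduli, also for $\beta=2$. In the critical case we first
propagate a small H\"older exponent, an idea used by Constantin, Tarfulea and
Vicol \cite{CTV} for the critical quasi-geostrophic equation.

The only result taken from \cite{DL} is the standard local theory, which
specifies what is meant by the solution and its blowup time. Section
\ref{sec2} recalls it and proves Theorem \ref{global}. Section \ref{sec3} contains
three short lemmas, and Section \ref{sec4} proves Proposition \ref{weighted} and
Theorem \ref{blowup}. A reader interested only in blowup can pass from Remark
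\ref{class} directly to Section \ref{sec3}.

\subsection*{Notations}
We write $X\lesssim Y$ when $X\le CY$ for some constant $C$, and $\|f\|_q$ for the
norm in $L^q(\R)$. For $0\le\gamma<1$ we put
$[f]_\gamma=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\gamma$. The letter $v$ always stands
for $\Lambda^{-\alpha}u$, and $\Lambda^0$ is the identity. We use the classical
formulas
\[
\Lambda^{-\alpha}f(x)=a_\alpha\int_\R\frac{f(y)}{|x-y|^{1-\alpha}}\,dy,\qquad
\Lambda^\gamma f(x)=c_\gamma\,\mathrm{p.v.}\!\int_\R\frac{f(x)-f(y)}{|x-y|^{1+\gamma}}\,dy,
\]
where $0<\gamma<2$ and $a_\alpha,c_\gamma>0$.

\section{Local theory and global regularity}\label{sec2}

The following statement is \cite[Theorem 2.2]{DL}. It comes from the usual energy
method and does not depend on the size of $\beta$ relative to $1-\alpha$.

\begin{thm}[Local theory]\label{local}
Let $0<\alpha<1$, $0\le\beta\le2$, $\nu\ge0$, and let $u_0\in L^p\cap H^k$ with
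$p,k$ as in \eqref{pk}. Then \eqref{main} has a unique maximal solution
$u\in C([0,T^*),L^p\cap H^k)$ with $u(0)=u_0$. If $T^*<\infty$, then
\begin{equation}\label{bkm}
\int_0^{T^*}\|\partial_xv(t)\|_\infty\,dt=\infty.
\end{equation}
If $\nu>0$ and $\beta>0$, then $u\in C((0,T^*),L^p\cap H^{k'})$ for all $k'\ge k$.
\end{thm}

Blowup means that $T^*<\infty$. Since $k\ge3$, the solution is classical, and it
tends to zero as $|x|\to\infty$ uniformly on compact time intervals.

\begin{rem}\label{class}
If $u_0\in C_c^\infty(\R)$ is odd and $\beta<1$, then
\begin{equation}\label{reg}
u(t)\ \text{is odd},\qquad u\in C^1([0,T^*),W^{3,1}).
\end{equation}
Oddness follows from uniqueness, because $-u(t,-x)$ is also a solution. Since
\eqref{bkm} does not involve $p$ or $k$, neither $u$ nor $T^*$ depends on them. By
interpolation, $u$ is continuous in time with values in $W^{j,q}$ for all $j\ge0$
and $1<q<\infty$. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
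$v\,\partial_xu$ is then continuous with values in every $W^{j,1}$. So is $u$, by
Duhamel's formula, because $e^{-\nu t\Lambda^\beta}$ is a strongly continuous
semigroup on $W^{j,1}$. The equation gives the same for $\partial_tu$.
\end{rem}

Theorem \ref{global} rests on the next lemma. For $0<\eta<1$ we put
$d_\eta=c_\beta(2-2^\eta)$ if $0<\beta<2$, and $d_\eta=2\eta(1-\eta)$ if $\beta=2$.

\begin{lem}[Propagation of H\"older bounds]\label{holder}
Let $u$ be as in Theorem \ref{local}, with $\nu,\beta>0$, and let $0<\eta<1$.
Suppose that for some $r_0>0$,
\begin{equation}\label{small}
\eta\,|v(t,x)-v(t,y)|<\nu d_\eta|x-y|^{1-\beta}
\qquad(0<|x-y|\le r_0,\ \ t<T^*).
\end{equation}
Then $[u(t)]_\eta$ is bounded on $[0,T^*)$.
\end{lem}

\begin{proof}
The maximum principle gives $[u(t)]_0\le2\|u_0\|_\infty$. Fix
$M>[u_0]_\eta+2\|u_0\|_\infty r_0^{-\eta}$. The quotient
$(u(t,x)-u(t,y))/|x-y|^\eta$, defined as zero for $x=y$, is continuous. It tends to
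zero as $|x|+|y|\to\infty$, locally uniformly in $t$. So if it ever reaches $M$,
it does so at a first time $t>0$, at points with $0<r:=|x-y|<r_0$. There
\[
\partial_t\big(u(x)-u(y)\big)\ge0,\qquad u'(x)=u'(y)=\pm\eta Mr^{\eta-1}.
\]
This contradicts \eqref{main} and \eqref{small} once we show that
\begin{equation}\label{diss}
\Lambda^\beta u(x)-\Lambda^\beta u(y)\ge d_\eta Mr^{\eta-\beta}.
\end{equation}

For $\beta=2$, this is the second derivative test at the maximum of
$u(x)-u(y)-M|x-y|^\eta$, applied in $x$ and in $y$ separately. For $\beta<2$, let
$g(h)=Mr^\eta-u(x+h)+u(y+h)\ge0$. Two of the four values of $u$ in $g(h)+g(h-r)$
cancel, and the other two are taken at distance $2r$. Hence
$g(h)+g(h-r)\ge(2-2^\eta)Mr^\eta$, and the left side of \eqref{diss} equals
\[
c_\beta\int_\R\frac{g(h)}{|h|^{1+\beta}}\,dh
\ge\frac{c_\beta}{r^{1+\beta}}\int_0^r\big(g(h)+g(h-r)\big)\,dh
\ge d_\eta Mr^{\eta-\beta}.\qedhere
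\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We use the classical bounds
\begin{equation}\label{riesz}
[v]_{\alpha+\gamma}\lesssim[u]_\gamma,\qquad
\|v'\|_\infty\lesssim[u]_0+[u]_\eta\qquad(0\le\gamma<1-\alpha<\eta<1).
\end{equation}
They follow by taking absolute values in
\begin{align*}
v(x)-v(y)&=a_\alpha\int_\R\big(|x-z|^{\alpha-1}-|y-z|^{\alpha-1}\big)\big(u(z)-u(x)\big)\,dz,\\
v'(x)&=a_\alpha(1-\alpha)\int_\R\sgn(h)\,|h|^{\alpha-2}\big(u(x+h)-u(x)\big)\,dh.
\end{align*}

We claim that $[u(t)]_\gamma$ is bounded on $[0,T^*)$ for some
$\gamma\in[0,1-\alpha)$ with $\alpha+\gamma>1-\beta$. If $\beta>1-\alpha$, take
$\gamma=0$. If $\beta=1-\alpha$, then $[v]_{1-\beta}\lesssim\|u_0\|_\infty$ by
\eqref{riesz}, while $d_\eta\to c_\beta>0$ as $\eta\to0$. So \eqref{small} holds
for all small $\eta$, and Lemma \ref{holder} gives the claim.

It follows that $[v(t)]_{\alpha+\gamma}$ is bounded. Since
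$\alpha+\gamma>1-\beta$, condition \eqref{small} now holds for any given
$\eta\in(0,1)$ if $r_0$ is small enough. Take $\eta>1-\alpha$. By Lemma
\ref{holder} and \eqref{riesz}, $\|\partial_xv(t)\|_\infty$ is bounded on
$[0,T^*)$. Thus $T^*=\infty$, and the other assertions are part of Theorem
\ref{local}.
\end{proof}

\section{Auxiliary lemmas}\label{sec3}

From now on $0\le\beta<1$. For $0<\gamma<1$ and $z>0$ define the positive kernels
\[
J^\pm_\gamma(z)=c_\gamma\big(|1-z|^{-1-\gamma}\pm(1+z)^{-1-\gamma}\big),
\qquad\text{so that}\quad J_\gamma^\pm(1/z)=z^{1+\gamma}J_\gamma^\pm(z).
\]
Substituting $y=\pm xz$ in the formula for $\Lambda^\gamma$, we find for bounded
Lipschitz $f$ and $x>0$ that
\begin{align}
x^\gamma\Lambda^\gamma f(x)&=\int_0^\infty\big(f(x)-f(xz)\big)J^+_\gamma(z)\,dz
&&\text{if $f$ is even},\label{even}\\
x^\gamma\Lambda^\gamma f(x)&=\int_0^\infty\big(f(x)-f(xz)\big)J^-_\gamma(z)\,dz+b_\gamma f(x)
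&&\text{if $f$ is odd},\label{odd}
\end{align}
where $b_\gamma=2c_\gamma/\gamma$. Formula \eqref{odd} also holds for $\gamma=0$,
with $J_0^-=0$ and $b_0=1$.

Splitting the kernels at $|x-y|=1$ shows that
$\|v\|_{W^{2,\infty}}+\|\Lambda^\beta u\|_{W^{2,1}}\lesssim\|u\|_{W^{3,1}}$.
Moreover, for odd $f$, $0\le\sigma<2$ and $0<\delta<2$,
\begin{equation}\label{conv}
\int_0^\infty\frac{|f|}{x^{\sigma}}\,dx\lesssim\|f'\|_\infty+\|f\|_1\lesssim\|f\|_{W^{2,1}},
\qquad
\int_0^\infty\frac{f^2}{x^{1+\delta}}\,dx\lesssim\|f\|_{W^{1,\infty}}^2.
\end{equation}
So the integrals in \eqref{ineq} and in \eqref{dual} below converge and depend
continuously on the odd function $u\in W^{3,1}$. In proving these two formulas we
may therefore assume that $u\in C_c^\infty$.

\begin{lem}\label{power}
For $0\le\sigma<2-\beta$ there is $m_\sigma\in\R$, depending only on $\sigma$ and
$\beta$, such that every odd $u\in W^{3,1}$ satisfies
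\begin{equation}\label{dual}
\int_0^\infty x^{-\sigma}\Lambda^\beta u\,dx=m_\sigma\int_0^\infty x^{-\sigma-\beta}u\,dx.
\end{equation}
Moreover, $m_0>0$.
\end{lem}

\begin{proof}
Multiply \eqref{odd}, with $\gamma=\beta$, by $x^{-\sigma-\beta}$ and integrate in
$x$. This gives \eqref{dual} with
\[
m_\sigma=b_\beta+\int_0^\infty(1-z^{\sigma+\beta-1})J^-_\beta(z)\,dz.
\]
Fubini's theorem applies because $\int_0^\infty|u(x)-u(xz)|x^{-\sigma-\beta}\,dx$
is $O(1+z^{\sigma+\beta-1})$, and $O(|z-1|)$ near $z=1$, while $J_\beta^-$ is
$O(z)$ at zero and $O(z^{-2-\beta})$ at infinity. For $\sigma=0$ the substitution
$z\mapsto1/z$ turns the displayed integral into its negative. Hence
$m_0=b_\beta>0$.
\end{proof}

\begin{lem}\label{mass}
If $u\in W^{3,1}$ is odd and $u\ge0$ on $[0,\infty)$, then
$\int_0^\infty v\,u'\,dx\le0$.
\end{lem}

\begin{proof}
Let $f=u\,\mathbf 1_{(0,\infty)}$. Since $u(0)=0$, both $f$ and $f'$ lie in
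$L^1\cap L^\infty$. On $(0,\infty)$ we have $v=\Lambda^{-\alpha}f-g$, where
$g(x)=a_\alpha\int_0^\infty(x+y)^{\alpha-1}u(y)\,dy$ is bounded and nonincreasing.
The operator $\partial_x\Lambda^{-\alpha}$ is skew-symmetric, so
$\int_\R f'\Lambda^{-\alpha}f\,dx=0$. Therefore
\[
\int_0^\infty v\,u'\,dx=-\int_0^\infty g\,u'\,dx=\int_0^\infty g'u\,dx\le0.\qedhere
\]
\end{proof}

\begin{lem}\label{sign}
If $u_0\in C_c^\infty$ is odd and $u_0\ge0$ on $[0,\infty)$, then the solution of
\eqref{main} satisfies $u\ge0$ on $[0,T^*)\times[0,\infty)$.
\end{lem}

\begin{proof}
Otherwise, for some $T<T^*$, the function $e^{-t}u$ has a negative minimum on
$[0,T]\times[0,\infty)$. It is attained at a point with $t>0$ and $x>0$, where
$\partial_tu\le u<0$ and $\partial_xu=0$. By \eqref{odd}, $\Lambda^\beta u\le0$ at
that point. Then \eqref{main} gives $\partial_tu\ge0$, a contradiction.
\end{proof}

\section{Finite time blowup}\label{sec4}

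\begin{proof}[Proof of Proposition \ref{weighted}]
Let $u\in C_c^\infty$ be odd. Put $\mu=\delta/2\in(\alpha,1)$, $J=J^+_\alpha$, and
\[
R(z)=\int_0^\infty\frac{v(x)\,v(xz)}{x^{1+\delta}}\,dx,\qquad
E=R(1),\qquad D(z)=Ez^\mu-R(z).
\]
The function $v$ is smooth and odd, and $v^{(j)}(x)=O(x^{\alpha-1-j})$ as
$x\to\infty$. Thus $|x^jv^{(j)}(x)|\lesssim\min\{x,1\}\le x^\mu$ for $x>0$ and
$j=0,1,2$. It follows that $R\in C^2(0,\infty)$ and $R^{(j)}(z)=O(z^{\mu-j})$, even
with absolute values inside the integrals. These bounds justify the use of
Fubini's theorem below.

Since $\int_0^\infty v(xz)^2x^{-1-\delta}\,dx=z^{2\mu}E$, the Cauchy--Schwarz
inequality gives $R(z)\le Ez^\mu$, with equality at $z=1$. A change of variable
gives $R(1/z)=z^{-\delta}R(z)$. Hence
\begin{equation}\label{D}
D\ge0,\qquad D(1)=D'(1)=0,\qquad D(1/z)=z^{-\delta}D(z).
\end{equation}

Now $u'=\Lambda^\alpha v'$ and $v'$ is even. By \eqref{even},
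\begin{align}
\int_0^\infty x^{\alpha-\delta}v\,u'\,dx
&=\int_0^\infty\!\!\int_0^\infty\frac{v(x)\big(v'(x)-v'(xz)\big)}{x^{\delta}}\,J(z)\,dz\,dx\notag\\
&=\int_0^\infty\big(R'(1)-R'(z)\big)J(z)\,dz\notag\\
&=\kappa E+\int_0^\infty D'(z)J(z)\,dz,\label{split}
\end{align}
where $\kappa=\mu\int_0^\infty(1-z^{\mu-1})J(z)\,dz$. Mapping $(0,1)$ onto
$(1,\infty)$ by $z\mapsto1/z$, and using $\alpha<\mu<1$, we get
\[
\kappa=\mu\int_1^\infty(1-z^{\mu-1})(1-z^{\alpha-\mu})J(z)\,dz>0.
\]

In the last term of \eqref{split} we integrate by parts on $(0,1)$ and on
$(1,\infty)$. There are no boundary terms, because $D(z)=O(z^\mu)$, and
$D(z)=O((z-1)^2)$ near $z=1$. Since $(1+z)^{-1-\alpha}$ is decreasing, \eqref{D}
and the same substitution yield
\begin{align*}
\int_0^\infty D'J\,dz=-\int_0^\infty DJ'\,dz
&\ge c_\alpha(1+\alpha)\int_0^\infty\frac{\sgn(z-1)}{|z-1|^{2+\alpha}}\,D(z)\,dz\\
&=c_\alpha(1+\alpha)\int_1^\infty\frac{1-z^{\alpha-\delta}}{(z-1)^{2+\alpha}}\,D(z)\,dz\ge0.
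\end{align*}
So \eqref{split} implies \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
All constants in this proof depend only on $\alpha,\beta,\delta$. By \eqref{reg}
and Lemma \ref{sign}, $u(t)$ is odd and nonnegative on $[0,\infty)$. Let
$s=\delta-\alpha\in(0,2-\beta)$, and fix $\rho\ge1$ so large that
$|m_s|\rho^{-s}\le m_0$. Define
\[
L(t)=\int_0^\infty(x^{-s}-1)\,u\,dx,\quad
A(t)=\int_0^\rho\frac{u}{x^{s+\beta}}\,dx,\quad
E(t)=\int_0^\infty\frac{v^2}{x^{1+\delta}}\,dx.
\]
Then $L\le\int_0^1x^{-s}u\,dx\le A$. By \eqref{reg} and \eqref{conv},
$L\in C^1([0,T^*))$. Proposition \ref{weighted} and Lemmas \ref{power} and
\ref{mass} give
\begin{equation}\label{Lprime}
L'\ge\kappa E-\nu\int_0^\infty(m_sx^{-s}-m_0)\,x^{-\beta}u\,dx
\ge\kappa E-\nu|m_s|A,
\end{equation}
since the integrand is nonpositive for $x\ge\rho$.

Next we bound $A$ in terms of $E$. For $x>0$,
\[
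v(x)=a_\alpha\int_0^\infty\big(|x-y|^{\alpha-1}-(x+y)^{\alpha-1}\big)u(y)\,dy.
\]
The kernel is nonnegative, and it is at least $(2^{1-\alpha}-1)y^{\alpha-1}$ when
$y/2<x<y$. Integrate against $x^{-\delta-\beta}$ over $(0,\rho)$, keeping only the
region $y/2<x<y<\rho$. With the Cauchy--Schwarz inequality, this gives
\[
A\lesssim\int_0^\rho\frac{v}{x^{\delta+\beta}}\,dx
\le E^{1/2}\Big(\int_0^\rho x^{1-\delta-2\beta}\,dx\Big)^{1/2}\lesssim E^{1/2}.
\]
The last integral is finite because $\delta<2(1-\beta)$.

Thus \eqref{Lprime} yields $L'\ge cA^2-\nu|m_s|A$ for some $c>0$. Set
$K=2(1+|m_s|)/c$. At any time when $L>K\nu$, we have $A\ge L>K\nu$, and therefore
\[
L'\ge\frac c2A^2\ge\frac{L^2}{K}.
\]
Since $L(0)=L_0>K\nu$, the function $L$ increases and this inequality holds on all
of $[0,T^*)$. Integrating it, we obtain $0<1/L(t)\le1/L_0-t/K$ for every $t<T^*$.
Hence $T^*\le K/L_0$.
\end{proof}

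\begin{thebibliography}{99}

\bibitem{CTV} P. Constantin, A. Tarfulea and V. Vicol,
\emph{Long time dynamics of forced critical SQG},
Comm. Math. Phys. \textbf{335} (2015), 93--141.

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba and M. A. Fontelos,
\emph{Formation of singularities for a transport equation with nonlocal velocity},
Ann. of Math. (2) \textbf{162} (2005), 1377--1389.

\bibitem{DHRX} T. Do, V. Hoang, M. Radosz and X. Xu,
\emph{One-dimensional model equations for hyperbolic fluid flow},
arXiv:1508.00550.

\bibitem{DL} H. Dong and D. Li,
\emph{On a one-dimensional $\alpha$-patch model with nonlocal drift and fractional
dissipation}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2041--2061.
Statement numbers refer to arXiv:1207.0957.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer,
\emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators},
J. Amer. Math. Soc. \textbf{21} (2008), 925--950.

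\bibitem{HR} V. Hoang and M. Radosz,
\emph{A note on singularity formation for a nonlocal transport equation},
arXiv:1908.09424.

\bibitem{K} A. Kiselev,
\emph{Regularity and blow up for active scalars},
Math. Model. Nat. Phenom. \textbf{5} (2010), 225--255; arXiv:1009.0540.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg,
\emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic
equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{LR} D. Li and J. Rodrigo,
\emph{Remarks on a nonlocal transport},
Adv. Math. \textbf{374} (2020), 107345; arXiv:2002.11305.

\bibitem{SV} L. Silvestre and V. Vicol,
\emph{On a transport equation with nonlocal drift},
Trans. Amer. Math. Soc. \textbf{368} (2016), 6159--6188; arXiv:1408.1056.

\end{thebibliography}

\end{document}
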